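\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sinc}{\mathop{\mathrm{sinc}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\begin{document}

\title{THEORY OF THE $-H^2/T$ MAGNETORESISTANCE\\
IN THE NEAREST-NEIGHBOUR HOPPING CONDUCTION\\ OF GRANULAR METALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{ABSTRACT}
The hopping conduction of a granular metal with large, weakly coupled grains
is calculated to first order in the level spacing. A magnetic field reduces
the mesoscopic scatter of the junction conductances. This is shown to lower
the resistance of an arbitrary network of junctions, at any strength of
spin-orbit scattering. When the tunnelling exponents are broadly distributed
and the temperature is small compared with the spread of charging energies,
the laws $R\propto\exp(E_0/T)$ and $\Delta R(H)/R=-BH^2/T$ are obtained
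together. These are the laws observed in a granular gold film. The
coefficient $B$ is found in closed form, including the Cooper-channel
interaction. It depends on the lateral size of the grains only through a
bounded numerical factor. For small grains the whole magnetoresistance curve
is an explicit function of $H^2/T$. For large grains it becomes linear in
$|H|$ at higher fields.

\section*{1. INTRODUCTION}
Below the percolation threshold a granular metal (GM) conducts by activated
tunnelling between grains \cite{Abeles}. If only adjacent grains exchange
electrons, one speaks of nearest-neighbour hopping (NNH). Negative
magnetoresistance (MR) in this regime was found in Al--Al$_2$O$_3$ composites
\cite{Pakhomov}. Belevtsev, Beliayev, Komnik and Kopeichenko \cite{BBKK} then
determined its field and temperature dependence in a semicontinuous gold film:
\begin{equation}
R\propto\exp\left(\frac{E_0}{k_BT}\right),\qquad
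\frac{\Delta R(H)}{R}=-B\,\frac{H^2}{T}.
\label{laws}
\end{equation}
In the metallic state the same film has positive MR, as expected for strong
spin-orbit scattering. A recent survey of these experiments \cite{BMH} still
does not assign a mechanism to the negative MR.

The difficulty is that the grains are large. Many levels lie within the
thermal window, and a charge normally leaves a grain from a different level
than the one it entered. Successive hops are therefore incoherent, and the
interference of tunnelling paths responsible for negative MR in
variable-range hopping \cite{NSS,Sivan} is lost \cite{FI}. The models
proposed for NNH in GMs \cite{WX,WMX} deal with a few levels of small regular
clusters and do not give Eq.~(\ref{laws}).

The aim of this paper is to derive both laws (\ref{laws}), with their
coefficients, in a model where successive hops are completely incoherent. The
mechanism is as follows. Interference inside a grain makes the density of
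states at a contact fluctuate, so each junction conductance has a random
part. A network loses more from a downward fluctuation than it gains from an
equal upward one. The field suppresses up to half of the variance, and the
resistance falls. The factor $1/T$ comes from junctions between grains whose
charging energies agree to within $T$. The fraction of such junctions is
proportional to $T$, and the response of each is proportional to $H^2/T^2$.

The idea that a field lowers a hopping resistance by narrowing a distribution
is due to Nguyen, Spivak and Shklovskii \cite{NSS}. For a coherent hop between
two localized states, its insensitivity to spin-orbit scattering was shown in
\cite{Meir}. What is new here is the theory for sequential tunnelling between
many-level grains, the resulting field and temperature laws, and an explicit
error bound for the averaging over the network.

\section*{2. THEORETICAL PROCEDURES}
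We put $\hbar=k_B=1$ unless these constants are shown. Each grain is a
diffusive metal of volume $V$, diffusion constant $D$ and phase-breaking rate
$\Gamma$. Its density of states per unit volume, counting both spins, is
$\nu$, and $\delta=1/\nu V$. The grains form a finite connected network of
any size and dimension, with at most $z$ junctions per grain. Two disjoint
sets of grains serve as electrodes. The model is defined by three
assumptions.

(a) Tunnelling is treated by the golden rule, and a grain returns to
equilibrium between hops (the orthodox theory \cite{AL}). Each junction is a
small contact with $M$ equivalent orbital channels.

(b) An excess electron on grain $i$ costs an energy $E_i\gg T$. The carriers
are dilute and do not interact with one another.\footnote{Holes form a second
network of the same kind, in parallel with the first. The results apply to
each network.}

(c) The level spacing is small, $\delta\ll\Gamma,T$, and we keep terms of
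first order in $1/\nu$. The interaction in the Cooper channel is kept to
first order in its dimensionless constant $\lambda$, which is negative for
attraction. The field acts on the orbital motion in the grains. Zeeman
splitting and the flux through the barriers are neglected.

All further limits are taken after these.

Consider a junction $\alpha=(ij)$ of nominal conductance
$G_\alpha=G_0e^{-\xi_\alpha}$, and let $\omega=E_i-E_j$. The hopping rate is
\[
w_{i\to j}=\frac{G_\alpha}{e^2}\int d\epsilon\,
f(\epsilon)[1-f(\epsilon+\omega)]\,\rho_i(\epsilon)\rho_j(\epsilon+\omega).
\]
Here $f$ is the Fermi function and $\rho=1+\tilde\rho$ is the normalized
density of states at the contact. The product $\rho_i\rho_j$ stands for a
normalized trace over spin and channels. The term
$\tilde\rho_i\tilde\rho_j$ affects the mean and variance of the rate only at
order $\nu^{-2}$. We drop it, and $\tilde\rho$ is then simply the average
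over spin and channels.

Independent carriers obeying detailed balance are equivalent to a
Miller--Abrahams network \cite{SE} with conductances
$g_\alpha=(e^2/T)e^{-E_i/T}w_{i\to j}$. The identity
$f(\epsilon)[1-f(\epsilon+\omega)]
=[f(\epsilon)-f(\epsilon+\omega)]/(1-e^{-\omega/T})$ gives
\begin{equation}
g_\alpha=G_0\,e^{-\xi_\alpha-u_\alpha}(1+\eta_\alpha),\qquad
e^{u_\alpha}=\int_0^1 ds\;e^{[sE_i+(1-s)E_j]/T},
\label{g}
\end{equation}
\begin{equation}
\eta_\alpha=\int d\epsilon\,K(\epsilon)
[\tilde\rho_i(\epsilon)+\tilde\rho_j(\epsilon+\omega)],\qquad
K(\epsilon)=\frac{f(\epsilon)-f(\epsilon+\omega)}{\omega}.
\label{eta}
\end{equation}
The window $K$ is the convolution of $-f'$ with a box of width $|\omega|$.
With $\sinc x=(\sin x)/x$,
\begin{equation}
\int d\epsilon\,K(\epsilon)e^{i\epsilon t}
=\theta(t)\,e^{-i\omega t/2}\sinc\frac{\omega t}{2},\qquad
\theta(t)=\frac{\pi Tt}{\sinh\pi Tt}.
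\label{K}
\end{equation}

The statistics of $\tilde\rho$ are expressed through the cooperon at the
contact point $\mathbf r$,
\begin{equation}
P_H(t)=\langle\mathbf r|e^{-tD(-i\nabla-2e\mathbf A)^2}|\mathbf r\rangle
=P_0(t)\,\langle\cos bS\rangle_t,\qquad b=2eH.
\label{P}
\end{equation}
The grain boundary is reflecting. The average $\langle\dots\rangle_t$ is over
diffusive paths that return to $\mathbf r$ at time $t$, and $S$ is the
directed area of a path normal to the field. We use two known results.

The first is the covariance of the local density of states \cite{LR,AM}. For
spinless electrons with density of states $\nu/2$ and one channel, it equals
\[
\frac{2}{\pi\nu}\int_0^\infty dt\,e^{-\Gamma t}
\cos[(\epsilon-\epsilon')t]\,[P_0(t)+P_H(t)].
\]
With spin-orbit scattering a path rotates the spin by $\hat U\in SU(2)$, so
its amplitude in $\tilde\rho$ is multiplied by $\frac12\Tr\hat U$. The
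reversed path gets the same factor, since $\Tr\hat U^{-1}=\Tr\hat U$.
Different channels and different contacts are correlated only at order
$\nu^{-2}$. Hence
\begin{multline}
\mathrm{Cov}[\tilde\rho(\epsilon),\tilde\rho(\epsilon')]=
\frac{1}{2\pi\nu M}\int_0^\infty dt\,e^{-\Gamma t}
\cos[(\epsilon-\epsilon')t]\\
\times P_0(t)\,\bigl\langle(\Tr\hat U)^2(1+\cos bS)\bigr\rangle_t .
\label{cov}
\end{multline}
The mean of $(\Tr\hat U)^2$ is 4 without spin-orbit scattering and 1 when the
scattering is strong. Weak localization involves instead
$\Tr\hat U^2=(\Tr\hat U)^2-2$, whose mean changes sign.

The second result is the Cooper-channel correction to the mean density of
states \cite{AA}. It involves only the singlet cooperon, which spin-orbit
scattering does not affect. At a Matsubara frequency $\epsilon_n>0$ the
relative correction to the local Green function is
\[
\frac{4\lambda T}{\nu}\sum_{\epsilon_m>0}\int_0^\infty dt\;t\,P_H(t)\,
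e^{-(\Gamma+\epsilon_n+\epsilon_m)t}.
\]
Summing over $\epsilon_m$ and continuing to real energy, we have
\begin{equation}
\langle\tilde\rho(\epsilon)\rangle=\frac{2\lambda}{\pi\nu}
\int_0^\infty dt\,e^{-\Gamma t}\,\theta(t)P_H(t)\cos\epsilon t .
\label{mean}
\end{equation}

Both normalizations can be checked for a small grain at $H=0$, where
$P_0=1/V$, by formally letting $\Gamma\to0$. With strong spin-orbit scattering
and $M=1$, Eq.~(\ref{cov}) is white noise of strength $\delta$. This is the
value for Kramers doublets of spacing $2\delta$ whose intensities have the
relative variance $1/2$ of the symplectic ensemble. Equation~(\ref{mean})
becomes $-2\lambda\delta f'(\epsilon)$, which corresponds to the shift
$2\lambda\delta f(\epsilon)$ of a level by its Kramers partner.

The diffusion-channel interaction does not depend on the orbital field. The
mesoscopic shift of the chemical potential of a grain has a variance of order
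$\nu^{-2}$. Neither contributes to the MR at our order.

\section*{3. RESULTS AND DISCUSSION}
\subsection*{3.1. Activated conduction of the network}
In this subsection $\eta_\alpha=0$. Let $G=1/R$ be the conductance of the
sample and put $y_\alpha=\ln(g_\alpha/G_0)$. We define two weights,
\begin{equation}
p_\alpha=\frac{\partial\ln G}{\partial y_\alpha},\qquad
q_\alpha=-g_\alpha^2\frac{\partial^2\ln G}{\partial g_\alpha^2}
=p_\alpha-\frac{\partial p_\alpha}{\partial y_\alpha}.
\label{pq}
\end{equation}
The conductance is the minimum of $\sum_\alpha g_\alpha(v_i-v_j)^2$ over
potentials $v$ equal to 0 and 1 on the electrodes. It is therefore
nondecreasing, homogeneous of degree one and concave in the $g_\alpha$
\cite{Cohn}. It follows that
\begin{equation}
p_\alpha\ge0,\qquad \sum_\alpha p_\alpha=1,\qquad q_\alpha\ge0 .
\label{pos}
\end{equation}

We now specify the disorder. All $E_i$ and $\xi_\alpha$ are independent. The
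$E_i$ have a bounded density $n(E)$ supported in an interval of width $W$.
The $\xi_\alpha$ have a positive density $\varphi$ with
$|\varphi'/\varphi|\le1/\Lambda$, for example
$\varphi=1/[4\Lambda\cosh^2(\xi/2\Lambda)]$. Large $\Lambda$ describes the
exponentially broad spread of conductances caused by random gap widths.

For any bounded function $F_\alpha=F(E_i,E_j)\ge0$, with ordinary mean
$\overline F$, the following averaging rule holds:
\begin{gather}
e^{-\kappa}\,\overline F\le\Bigl\langle\sum_\alpha p_\alpha F_\alpha
\Bigr\rangle\le e^{\kappa}\,\overline F,\qquad
\kappa=\frac{(2z-1)W}{\Lambda T},
\label{rulep}\\
(1-\Lambda^{-1})\,e^{-\kappa}\,\overline F\le
\Bigl\langle\sum_\alpha q_\alpha F_\alpha\Bigr\rangle
\le(1+\Lambda^{-1})\,e^{\kappa}\,\overline F .
\label{ruleq}
\end{gather}
The limit $\Lambda\to\infty$ reproduces the perturbation rule of percolation
theory \cite{SE}. The inequalities themselves are exact and do not depend on
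the size of the network.

To prove (\ref{rulep}), note that the joint density of the $y_\alpha$ and the
$E_l$ is $\prod_l n(E_l)\prod_\beta\varphi(-y_\beta-u_\beta)$. Fix
$\alpha=(ij)$. Condition on all $y_\beta$ and on all energies except $E_i$
and $E_j$. The conditional density of these two is proportional to
\[
n(E_i)\,n(E_j)\prod_\beta\varphi(-y_\beta-u_\beta),
\]
where $\beta$ now runs over the at most $2z-1$ junctions touching $i$ or $j$.
By Eq.~(\ref{g}), each $u_\beta$ stays in an interval of length $W/T$. The
largest and smallest values of the product thus differ by at most a factor
$e^\kappa$. The conditional mean of $F_\alpha$ therefore lies between
$e^{-\kappa}\overline F$ and $e^{\kappa}\overline F$. Since $p_\alpha$ depends
only on the $y_\beta$, we may multiply by $p_\alpha$, average, and sum over
$\alpha$ using (\ref{pos}). This gives (\ref{rulep}).

To prove (\ref{ruleq}), fix the energies instead. Then
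$q_\alpha=p_\alpha+\partial p_\alpha/\partial\xi_\alpha$, and integration by
parts in $\xi_\alpha$ gives
\[
\langle q_\alpha F_\alpha\rangle=\bigl\langle p_\alpha F_\alpha\,
[1-\varphi'(\xi_\alpha)/\varphi(\xi_\alpha)]\bigr\rangle .
\]
There are no boundary terms, because $0\le p_\alpha\le1$ and $\varphi$
vanishes at infinity. The bracket lies between $1\mp\Lambda^{-1}$, so
(\ref{ruleq}) follows from (\ref{rulep}).

The Arrhenius law is a first consequence. We have
$d\ln R/d(1/T)=\sum_\alpha p_\alpha\,\partial u_\alpha/\partial(1/T)$, where
\[
\frac{\partial u_\alpha}{\partial(1/T)}
=\max(E_i,E_j)-T+\frac{|\omega|}{e^{|\omega|/T}-1}.
\]
This quantity is positive and differs from $\max(E_i,E_j)$ by at most $T$.
For $\kappa\ll1$, Eq.~(\ref{rulep}) gives
\begin{equation}
\frac{d\langle\ln R\rangle}{d(1/T)}=E_0\,[1+O(\kappa)+O(T/E_0)],\qquad
E_0=\overline{\max(E_i,E_j)} .
\label{arr}
\end{equation}
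This is the usual NNH result \cite{SE}. The condition $\kappa\ll1$ means that
the current paths are selected by the barriers and not by the energies.

\subsection*{3.2. Magnetoresistance in the nearest-neighbour hopping regime}
By $\Delta R/R$ we mean the change of $\langle\ln R\rangle$ in the field. The
main result concerns flat grains of thickness $L$ in a perpendicular field,
with contacts at their edges and a spin-orbit time $\tau_{so}\ll1/T$. For
$\Gamma\ll T\ll W$, $\Lambda\to\infty$ and weak fields, it reads (in SI
units)
\begin{equation}
\frac{\Delta R}{R}=-B\,\frac{H^2}{T},\qquad
B=C\left(\frac1M-4\lambda\right)\frac{e^2D}{\hbar k_B\,\nu L\,W_*}.
\label{main}
\end{equation}
Here $1/W_*=\int n^2(E)\,dE$, so that $W_*=W$ for a uniform distribution. For
discs of radius $a$,
\begin{equation}
C=\frac1{12}\quad(a\ll L_T),\qquad C=\frac1{30}\quad(a\gg L_T),\qquad
L_T=\sqrt{D/T}.
\label{C}
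\end{equation}
We derive this by starting from an arbitrary network and adding the
conditions one at a time.

\paragraph{The sign.}
Fix all $E_i$ and $\xi_\alpha$, expand $\ln G$ in the $\eta_\alpha$, and
average over the impurities inside the grains. Correlations between different
junctions and moments above the second are of order $\nu^{-2}$. Thus
\begin{equation}
\langle\ln G\rangle=\ln G\big|_{\eta=0}
+\sum_\alpha p_\alpha\langle\eta_\alpha\rangle
-\frac12\sum_\alpha q_\alpha\,\mathrm{Var}\,\eta_\alpha .
\label{exp}
\end{equation}
The two grains of a junction contribute independently. We take all contacts
to be equivalent, and Eqs.~(\ref{eta})--(\ref{mean}) give
\begin{align*}
\langle\eta_\alpha\rangle&=\frac{4\lambda}{\pi\nu}\int_0^\infty dt\,
e^{-\Gamma t}\theta^2\sinc(\omega_\alpha t)\,P_H,\\
\mathrm{Var}\,\eta_\alpha&=\frac{1}{\pi\nu M}\int_0^\infty dt\,
e^{-\Gamma t}\theta^2\sinc^2\frac{\omega_\alpha t}{2}\;
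P_0\bigl\langle(\Tr\hat U)^2(1+\cos bS)\bigr\rangle_t .
\end{align*}
The changes caused by the field involve two nonnegative functions,
\[
X(t)=P_0\langle1-\cos bS\rangle_t=P_0-P_H,\qquad
Y(t)=P_0\bigl\langle(\Tr\hat U)^2(1-\cos bS)\bigr\rangle_t .
\]
Subtracting Eq.~(\ref{exp}) in the field from its value at $H=0$, we find
\begin{equation}
\frac{\Delta R}{R}=-\frac{1}{2\pi\nu}\int_0^\infty dt\,e^{-\Gamma t}\theta^2
\sum_\alpha\left[\frac{q_\alpha Y}{M}\sinc^2\frac{\omega_\alpha t}{2}
-8\lambda\,p_\alpha X\sinc(\omega_\alpha t)\right].
\label{general}
\end{equation}
By (\ref{pos}), every factor in the first term of the bracket is nonnegative.
The fluctuation mechanism therefore gives negative MR for every network and
every set of energies, at any strength of spin-orbit scattering.

\paragraph{Averaging over the network.}
For $\Lambda\to\infty$, Eqs.~(\ref{rulep}) and (\ref{ruleq}) replace both
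weighted sums by ordinary means. For $\sinc(\omega t)$ the rule is applied
separately to the positive and negative parts. Put
\[
\chi(s)=\overline{\cos\omega s}=\Bigl|\int n(E)e^{iEs}dE\Bigr|^2\ge0 .
\]
Parseval's identity gives $\int_0^\infty\chi\,ds=\pi/W_*$. We use
\[
\sinc\omega t=\frac1t\int_0^t\cos\omega s\,ds,\qquad
\sinc^2\frac{\omega t}{2}=\frac2t\int_0^t\Bigl(1-\frac st\Bigr)
\cos\omega s\,ds .
\]
Equation~(\ref{general}) then becomes
\begin{equation}
\frac{\Delta R}{R}=-\frac{1}{\nu W_*}\int_0^\infty\frac{dt}{t}\,
e^{-\Gamma t}\theta^2\left[\frac{J_1Y}{M}-4\lambda J_2X\right],
\label{averaged}
\end{equation}
\[
J_1(t)=\frac{W_*}{\pi}\int_0^t\Bigl(1-\frac st\Bigr)\chi(s)\,ds,\qquad
J_2(t)=\frac{W_*}{\pi}\int_0^t\chi(s)\,ds .
\]
This holds for any ratio $W/T$, and it is negative whenever $\lambda\le0$.

Both $J_1$ and $J_2$ increase from 0 to 1 on the time scale $1/W$, whereas
$\theta^2$ cuts the integral off at $t\sim1/T$. Let $W/T\to\infty$ at a fixed
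shape of $n$. By dominated convergence, $J_1$ and $J_2$ may be replaced by 1.
For strong spin-orbit scattering $Y=X$, and for $\Gamma\ll T$ we obtain
\begin{equation}
\frac{\Delta R}{R}=-\left(\frac1M-4\lambda\right)\frac{1}{\nu W_*}
\int_0^\infty\frac{dt}{t}\left(\frac{\pi Tt}{\sinh\pi Tt}\right)^2
[P_0(t)-P_H(t)] .
\label{master}
\end{equation}
The fluctuation and interaction terms have the same dependence on $H$ and
$T$. The MR is negative unless a repulsion exceeds $\lambda=1/4M$. Without
spin-orbit scattering $Y=4X$, and $1/M$ is replaced by $4/M$.

\paragraph{Small grains.}
For $a\ll L_T$ and $|b|a^2\ll1$ only the lowest mode in Eq.~(\ref{P})
matters. In the symmetric gauge $\mathbf A$ is tangent to the edge of the
disc, and perturbation theory about the uniform mode gives
\[
P_H=\frac{e^{-\gamma t}}{V},\qquad
\gamma=\frac DV\int(2e\mathbf A)^2\,d\mathbf r=\frac{Db^2a^2}{8}.
\]
Put $y=\pi Tt$ and $x=\gamma/2\pi T$. Expanding
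$\sinh^{-2}y=4\sum_{m\ge1}me^{-2my}$, we have
\[
\int_0^\infty\frac{y\,(1-e^{-2xy})}{\sinh^2y}\,dy
=\sum_{m\ge1}\left[\frac1m-\frac{m}{(m+x)^2}\right]\equiv\Phi(x).
\]
In terms of the digamma function $\psi$, Eq.~(\ref{master}) becomes
\begin{gather}
\frac{\Delta R}{R}=-\left(\frac1M-4\lambda\right)\frac{\delta}{W_*}\,
\Phi\left(\frac{\gamma}{2\pi T}\right),
\label{scaling}\\
\Phi(x)=\psi(1+x)-\psi(1)+x\,\psi'(1+x).\nonumber
\end{gather}
The whole curve depends on $H$ and $T$ only through $H^2/T$. At small $x$,
$\Phi=\pi^2x/3-3\zeta(3)x^2+\dots$ At large $x$ it grows as $\ln x$, and this
describes the MR as long as $\gamma\ll W$. The radius cancels in the product
$\delta\gamma=Db^2/8\pi\nu L$, and the leading term is Eq.~(\ref{main}) with
$C=1/12$.

\paragraph{Large grains.}
For $a\gg L_T$ the contact sees a half-plane $x>0$. Take the Landau gauge,
with wave number $k$ along the edge. The Laplace transform of $LP_H$ in the
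variable $Dt$ is
\[
\int_0^\infty d(Dt)\,e^{-sDt}LP_H(t)=\int\frac{dk}{2\pi}\,\frac1{h(0)} .
\]
Here $h=-\phi'/\phi$, and $\phi(x)$ is the decaying solution of
$\phi''=[s+(k+bx)^2]\phi$. Thus $h^2-h'=s+(k+bx)^2$. Write
$h=\mu+bh_1+b^2h_2+\dots$ with $\mu^2=s+k^2$. The first two orders give
\[
h_1=\frac{kx}{\mu}+\frac{k}{2\mu^2},\qquad
h_2(0)=\int_0^\infty e^{-2\mu x}(x^2-h_1^2)\,dx=\frac{2s-3k^2}{8\mu^5}.
\]
The term of $1/h(0)$ linear in $b$ is odd in $k$ and drops out. The
coefficient of $b^2$ is
\[
\frac{h_1^2(0)}{\mu^3}-\frac{h_2(0)}{\mu^2}=\frac{5k^2-2s}{8\mu^7}.
\]
Since $\int dk/\mu^7=16/15s^3$ and $\int k^2dk/\mu^7=4/15s^2$, the correction
to the Laplace transform is $-b^2/20\pi s^2$. Therefore
\begin{equation}
P_0-P_H=\frac{b^2Dt}{20\pi L}+O(b^4).
\label{edge}
\end{equation}
This is linear in $t$, just like the small-disc result $b^2Dt/8\pi L$. With
$\int_0^\infty\theta^2dt=\pi/6T$, Eq.~(\ref{master}) gives Eq.~(\ref{main})
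with $C=1/30$.

For a disc of any radius, dimensional analysis gives
$P_0-P_H=c(Dt/a^2)\,b^2Dt/L$ at order $b^2$. The function $c$ is continuous
and positive, with limits $1/20\pi$ and $1/8\pi$. The number $C$ is the mean
of $2\pi c/3$ with weight $\theta^2(t)$. It therefore stays between two
positive constants for all $a/L_T$, and the size of the grains does not
change the power of $T$.

\paragraph{Stronger fields and dephasing.}
For the half-plane, $P_0-P_H=j(|b|Dt)/2\pi DtL$ at any field. Here
$0\le j\le2$ by Eq.~(\ref{P}), and $j(x)\simeq x^2/10$ at small $x$ by
Eq.~(\ref{edge}). For $T\ll D|b|\ll W,\,1/\tau_{so}$, the integral
(\ref{master}) converges without the thermal factor:
\begin{equation}
\frac{\Delta R}{R}=-\left(\frac1M-4\lambda\right)
\frac{|eH|}{\pi\nu LW_*}\int_0^\infty\frac{j(x)}{x^2}\,dx .
\label{linear}
\end{equation}
The MR of large grains thus becomes linear in $|H|$ and independent of $T$
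and $D$.

If $\Gamma$ is not small compared with $T$, the factor $e^{-\Gamma t}$
multiplies $B$, in both limits (\ref{C}), by $3\Phi'(\Gamma/2\pi T)/\pi^2$.
The $1/T$ law survives when $\Gamma\propto T$.

\subsection*{3.3. Comparison with experiment and with earlier models}
The theory reproduces the combination of properties reported in \cite{BBKK}:
Arrhenius conduction, a negative MR in spite of strong spin-orbit scattering,
and the $H^2/T$ dependence. It does so for large grains.

For an estimate we take the free-electron value
$\nu=16$~eV$^{-1}$nm$^{-3}$ for gold and the measured thickness $L=3.25$~nm.
We assume $D=10$~cm$^2$/s, $M=1$, $\lambda=0$, and $W_*$ equal to the measured
$E_0=1.7$~meV. The two limits (\ref{C}) give $B\approx0.017$ and
$0.007$~K/T$^2$. This corresponds to a MR of the order of one per cent at a
few tesla and a few kelvin.

This estimate is not a fit, and the film of \cite{BBKK} lies outside the
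range where the derivation is controlled. Its MR was measured at 3--12~K,
while $E_0/k_B\approx20$~K. At such temperatures Eq.~(\ref{averaged}) should
replace Eq.~(\ref{master}). For discs with $\Gamma\ll T$ it falls faster than
$1/T$, tending to $1/T^2$ at $T\gg W$, while a temperature-independent
$\Gamma$ acts in the opposite direction. In addition, the junctions of that
film are not weak on the scale $e^2/h$. Weak antilocalization is of higher
order in the tunnelling \cite{BVG} and is absent from our calculation, so we
do not derive the change of sign at high voltage. We have established
Eq.~(\ref{laws}) for the model. Whether this mechanism dominates in that
particular film must be decided by experiment, for which
Eqs.~(\ref{scaling}) and (\ref{linear}) provide tests.

The closest earlier formula is that of B\"ottger, Bryksin and Schulz
\cite{BBS}. As noted in \cite{BBKK}, it also has the form $-H^2/T$. It
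concerns lightly doped semiconductors and rests on interference between hops
through different impurity sites. Our mechanism needs no coherence across
more than one junction. Wang and Xie \cite{WX} considered the overlap of
individual cluster states at zero temperature. Wang, Ma and Xie \cite{WMX}
studied numerically the shift of levels in parabolic clusters whose level
spacing is comparable to $T$ or larger, which is opposite to our limit.

Feigel'man and Ioselevich \cite{FI} predicted negative MR for elastic
cotunnelling through GMs. They noted that once the transport is inelastic,
the field can act only inside single grains. Equation~(\ref{general})
evaluates that action for sequential tunnelling. The Cooper-channel
correction to the density of states is known to give negative MR in well
conducting granular superconductors \cite{BE}. The term in $\lambda$ is its
counterpart for activated conduction.

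\section*{CONCLUSION}
The laws $R\propto\exp(E_0/T)$ and $\Delta R/R=-BH^2/T$ have been derived for
nearest-neighbour hopping between large metallic grains, to leading order in
the tunnelling and in the level spacing. The field suppresses mesoscopic
fluctuations of the junction conductances, which lowers the resistance of any
network at any spin-orbit scattering. The Cooper-channel interaction adds a
term of the same form. The theory gives $B$ in terms of material parameters.
It also predicts a scaling curve in $H^2/T$ for small grains and a linear
regime for large ones. The extension to junction conductances of order
$e^2/h$, needed for a quantitative description of films at the percolation
threshold, remains open.

\end{document}
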